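\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}

\title{Generalizations of the Jerrum-Sinclair Theorem to Same-phase Stable Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The matching polynomial is real-rooted for all positive edge weights, and it can be approximated in randomized polynomial time. We ask how much of the second fact follows from the first. We show that every same-phase stable polynomial in $n$ variables with no zero on the diagonal in $(-1/\theta,0]$, where $\theta\ge2$, can be approximated and sampled in randomized time $n^{O(\log\theta)}$, given only its coefficients as an oracle. The previous exponent was of order $\sqrt\theta\log(n\theta)$. We also prove a zero-free region and a total influence bound for this class, and deduce rapid mixing for $\theta=O(\log^2n)$. Finally, we show that real-rootedness does not imply polynomial mixing: there are same-phase stable polynomials with $\theta\le n$ for which every local reversible Markov chain has relaxation time $n^{\Omega(\log n/\log\log n)}$.
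\end{abstract}

\section{Introduction}

Given nonnegative weights $w(S)$ on the subsets of $[n]$ with $w(\varnothing)=1$, the associated generating polynomial and probability measure are the following.
\[
p(z):=\sum_{S\subseteq[n]}w(S)\prod_{e\in S}z_e \qquad\qquad \mu(S):=\frac{w(S)}{p(\one)}
\]
Two classical theorems concern the case where $w$ is supported on the matchings of a graph and is a product of edge weights. Heilmann and Lieb \cite{HL} proved that $p(t\one)$ is real-rooted. Jerrum and Sinclair \cite{JS} proved that a local Markov chain samples from $\mu$, and so approximates $p(\one)$, in time polynomial in $n$ and the weights. These theorems have since been generalized in parallel. For independent sets of claw-free graphs, real-rootedness is due to Chudnovsky and Seymour \cite{CS} and Engstr\"om \cite{Eng}, and polynomial-time sampling to Matthews \cite{Mat} (see also \cite{DJMV}). For homogeneous real stable polynomials, rapid mixing is due to Anari, Oveis Gharan and Rezaei \cite{AOR}.

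Leake and Ryder \cite{LR} isolated the property which all of these polynomials share, and showed that for independence polynomials it is equivalent to claw-freeness.

\begin{definition}
The polynomial $p$ is \emph{same-phase stable} if $t\mapsto p(tz)$ is real-rooted for every $z\in\R_+^n$. In this case $p(t\one)=\prod_i(1+\theta_it)$ with all $\theta_i>0$, and we write $\theta=\theta(p):=\max_i\theta_i$.
\end{definition}

So $1/\theta$ is the quantity estimated by the Heilmann-Lieb root bound, and $\theta\le\sum_ew(\{e\})$. The sampling theorems above all rest on further structure, such as alternating paths or negative dependence. The question of this paper is whether same-phase stability alone suffices to count and sample in time polynomial in $n$ and $\theta$.

The best general answer that we know of comes from the interpolation method of Barvinok \cite{Bar}. For $\theta\ge1$ it approximates $p(\one)$ within $1\pm\epsilon$ in time $n^{O(\sqrt\theta\log(n\theta/\epsilon))}$, which is no better than brute force once $\theta\ge n^2$. In the first part of this paper we lower the exponent to $O(\log\theta)$ for $\theta\geq2$, using randomness (Theorem \ref{thm:alg}). Thus the whole range of polynomially bounded weights can be handled in quasi-polynomial time. The algorithm alternates short analytic extrapolations with importance sampling, which restores the precision lost in each extrapolation. Its base case is a mixing theorem: the Glauber dynamics of any same-phase stable polynomial has relaxation time at most $n(1+\theta)e^{\pi\sqrt\theta}$ (Corollary \ref{cor:glauber}).

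In the second part, we show that the Jerrum-Sinclair theorem itself does \emph{not} extend. We construct same-phase stable polynomials with $\theta\le n$ for which every reversible chain changing at most $\log n$ elements per step has relaxation time $n^{\Omega(\log n/\log\log n)}$ (Theorem \ref{thm:slow}). Up to the factor $\log\log n$, this exponent equals that of our algorithm. For matchings, one can pass between two sets of equal size while losing at most two elements on the way. In our examples one must lose nearly $\log n$ elements, and real-rootedness is unable to detect this.

\section{Stability Theory}

Throughout, a same-phase stable polynomial is multi-affine with nonnegative coefficients and constant term $1$, as above. We ignore the trivial case $p=1$. We write $\R_+$ for the nonnegative reals, and $y^2:=(y_1^2,\ldots,y_n^2)$.

\subsection{Hyperbolicity}

A homogeneous real polynomial $h$ is \emph{hyperbolic} with respect to a vector $\mathbf e$ if $h(\mathbf e)\neq0$ and $t\mapsto h(\xi-t\mathbf e)$ is real-rooted for all real $\xi$. Its \emph{hyperbolicity cone} is the set of $\xi$ for which all of these roots are positive.

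\begin{proposition}[\cite{Gar}]\label{prop:garding}
The hyperbolicity cone of $h$ is convex. If $\eta$ lies in this cone, then $h(\xi+i\eta)\ne0$ for all real $\xi$.
\end{proposition}

Same-phase stability only refers to rays in the positive orthant. After squaring the variables, however, it becomes a statement about all real lines. Amini \cite{Am} observed this for claw-free graphs.

\begin{proposition}\label{prop:tube}
Let $p$ be same-phase stable, and let $\Pi:=\{\zeta^2:\zeta\in\C,\ |\im\zeta|<\theta^{-1/2}\}$. Then $p$ has no zeros in $\Pi^n$.
\end{proposition}
\begin{proof}
With $D:=\deg p$, define
\[
h(x,y):=x^{2D}\,p(-y^2/x^2).
\]
For real $y$, the roots of $t\mapsto p(ty^2)$ are negative, so $h(x,y)$ is real-rooted in $x$. Hence $h$ is hyperbolic with respect to $(1,0)$. Its cone contains $(1,v\one)$ for $0\le v<\theta^{-1/2}$, and it is invariant under changing the sign of any $y_e$. By convexity it contains $(1,v)$ whenever $\|v\|_\infty<\theta^{-1/2}$. For such $v$ and real $y$, Proposition \ref{prop:garding} gives $0\ne h(i,y+iv)=(-1)^Dp((y+iv)^2)$.
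\end{proof}

The region $\Pi$ contains $\R_+$ and is bounded by a parabola through the root $-1/\theta$. For claw-free graphs, regions of this shape were obtained by Jerrum and Patel \cite{JP}.

\subsection{Pinnings}

For disjoint $F,X\subseteq[n]$ with $w(F)>0$, the \emph{pinning} $p^{F,X}$ is obtained by differentiating in the variables of $F$, setting the variables of $X$ to zero, and dividing by $w(F)$. Its measure is the law of $S\setminus F$, conditioned on $F\subseteq S$ and $S\cap X=\varnothing$.

\begin{corollary}\label{cor:pin}
Let $p$ be same-phase stable.
\begin{enumerate}[(i)]
\item If $w(S)>0$ and $F\subseteq S$, then $w(F)>0$.
\item Every pinning of $p$ is same-phase stable, has no zeros with all coordinates in $\Pi$, and satisfies $\theta(p^{F,X})\le\theta(p)$.
\item If $e\in S$, then $w(S)\le\theta\,w(S\setminus\{e\})$.
\end{enumerate}
\end{corollary}
\begin{proof}
We have $\partial_{z_e}p=\lim_{r\to\infty}r^{-1}p|_{z_e=r}$, and $\R_+\subset\Pi$. By Hurwitz's theorem, every iterated derivative of $p$ is therefore either identically zero or free of zeros with all coordinates in $\Pi$. Evaluating at the origin gives $(i)$. Differentiation and evaluation at zero preserve same-phase stability \cite{LR}, and $\Pi$ contains $(-1/\theta,0]$. This gives $(ii)$. For $(iii)$, apply $(ii)$ to the pinning in which only $z_e$ is free.
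\end{proof}

\subsection{Examples}

For a claw-free graph of maximum degree $\Delta$ with weight $\lambda$ on each vertex, Shearer's bound \cite{She} gives $\theta\le e\lambda(\Delta+1)$. If the graph has a simplicial clique and clique number $\omega\ge2$, then $\theta\le4\lambda(\omega-1)$ by \cite{LR}. A second family comes from a standard variation on the stability proof of the Heilmann-Lieb theorem.

\begin{proposition}\label{prop:example}
Let $G$ be a graph, and let $f=\sum_Ua_Ux^U$ be a multi-affine real stable polynomial in its vertices with $a_U\ge0$ and $a_\varnothing=1$. Then $\sum_Ma_{V(M)}z^M$, summed over the matchings of $G$, is same-phase stable.
\end{proposition}
\begin{proof}
The homogenization $\tilde f(x,x_0)$ is real stable \cite{BBL}. For $z_{uv}\ge0$, the operator $1-z_{uv}\partial_{x_u}\partial_{x_v}$ preserves real stability \cite{BB}. Applying all of these operators and setting $x=0$, we find that $\sum_M(-1)^{|M|}a_{V(M)}z^Mx_0^{\deg f-2|M|}$ is real-rooted in $x_0$. Now substitute $t=-x_0^{-2}$.
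\end{proof}

This includes the weights $\det K_{V(M)}$ for a positive semidefinite matrix $K$. It also includes $w(S)=\det A_S\cdot\det B_S$ for two positive semidefinite matrices, for which $\theta\le\sum_eA_{ee}B_{ee}$.

\section{Influence and Mixing}

In this section we turn the zero-free region into a Poincar\'e inequality. Both steps follow known patterns. The passage from zeros to influences is that of \cite{AASV} and \cite{CLV}, and the passage from influences to variance is the localization form of the field dynamics \cite{CFYZ}, \cite{CE}.

\subsection{Total Influence}

\begin{proposition}\label{prop:inf}
Let $p$ be same-phase stable, and suppose $w(\{e\})>0$. Then
\[
\sum_{e'\ne e}\big|\mu(e'\in S\mid e\in S)-\mu(e'\in S\mid e\notin S)\big|\le\frac\pi2\sqrt\theta.
\]
\end{proposition}
\begin{proof}
Let $R(\zeta)$ be the ratio $\partial_{z_e}p/p|_{z_e=0}$ evaluated at $\zeta^2$. By Corollary \ref{cor:pin}, it is holomorphic and nonzero when all $|\im\zeta_{e'}|<\theta^{-1/2}$. It is never a negative real number there, since otherwise $p$ would vanish at $z_e=-1/R\in\Pi$.

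So for any vector of signs $\varepsilon$, the function $s\mapsto\log R(\one+s\varepsilon)$ maps the strip $|\im s|<\theta^{-1/2}$ into the strip $|\im s|<\pi$, and it is real at $0$. By the Schwarz-Pick lemma, its derivative at $0$ has modulus at most $\pi\sqrt\theta$. This derivative equals
\[
2\sum_{e'\neq e}\varepsilon_{e'}\big(\mu(e'\in S\mid e\in S)-\mu(e'\in S\mid e\notin S)\big). \qedhere
\]
\end{proof}

For claw-free graphs this bounds the total influence by $O(\sqrt{\lambda\Delta})$, where the coupling argument of Chen and Gu \cite{CG} gives a bound linear in $\lambda\Delta$.

\subsection{Glauber Dynamics}

\begin{theorem}\label{thm:poincare}
Let $p$ be same-phase stable. For every function $f$ on the support of $\mu$,
\[
\Var_\mu f\le e^{\pi\sqrt\theta}\;\E_\mu\sum_{e\in S}\big(f(S)-f(S\setminus\{e\})\big)^2.
\]
\end{theorem}
\begin{proof}
Draw $S\sim\mu$, and reveal each of its elements at an independent uniform time in $[0,1]$. Let $F_s$ be the set revealed by time $s$, and let $\nu$ be the law of $S$ given $F_s$. Under $\nu$, the set $S\setminus F_s$ is distributed according to the polynomial $p^{F_s,\varnothing}((1-s)z)$, whose parameter is at most $(1-s)\theta$.

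Write $m_e$ for the indicator of $e\in S$, and $\nu_e:=\E_\nu m_e$. Sums below run over $e\notin F_s$ with $\nu_e>0$. By Proposition \ref{prop:inf}, the absolute row sums of the matrix $\Cov_\nu(m_e,m_{e'})/\nu_e$ are at most
\[
\kappa(s):=1+\tfrac\pi2\sqrt{(1-s)\theta}.
\]
Hence $\Var_\nu(\sum_ec_em_e)\le\kappa(s)\sum_e\nu_ec_e^2$ for all $c$. Taking $c_e=\Cov_\nu(f,m_e)/\nu_e$ and using Cauchy-Schwarz, we obtain
\[
\sum_e\Cov_\nu(f,m_e)^2/\nu_e\le\kappa(s)\Var_\nu f.
\]
The element $e$ is revealed at rate $\nu_e/(1-s)$, and when this happens the martingale $\E_\nu f$ jumps by $\Cov_\nu(f,m_e)/\nu_e$. So $V(s):=\E\Var_\nu f$ satisfies $-V'(s)\le\kappa(s)V(s)/(1-s)$. Integrating gives
\[
V(s)\ge(1-s)e^{-\pi\sqrt\theta}\Var_\mu f.
\]
On the other hand,
\[
V(s)\le\E\big(f(S)-f(F_s)\big)^2=(1-s)\,\E_\mu\sum_{e\in S}\big(f(S)-f(S\setminus\{e\})\big)^2+O((1-s)^2).
\]
Letting $s\to1$ finishes the proof.
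\end{proof}

The \emph{Glauber dynamics} picks $e\in[n]$ uniformly and resamples whether $e\in S$, given the rest of $S$. The \emph{relaxation time} of a reversible chain is the inverse of its spectral gap.

\begin{corollary}\label{cor:glauber}
The Glauber dynamics of a same-phase stable polynomial has relaxation time at most $n(1+\theta)e^{\pi\sqrt\theta}$. If $\theta=O(\log^2n)$, then $\log p(\one)$ can be approximated within $\epsilon$, with failure probability $\delta$, in time polynomial in $n$, $1/\epsilon$ and $\log(1/\delta)$.
\end{corollary}
\begin{proof}
By Corollary \ref{cor:pin}$(iii)$, the chain moves from $S$ to $S\setminus\{e\}$ with probability at least $1/(n(1+\theta))$. This and Theorem \ref{thm:poincare} give the first claim.

The chain has nonnegative spectrum and $\mu(\varnothing)\ge(1+\theta)^{-n}$. So when $\theta=O(\log^2n)$ it mixes from $\varnothing$ in polynomial time, and the same holds for every pinning. As in \cite{JVV}, we then estimate each factor of
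\[
\frac1{p(\one)}=\prod_{e=1}^n\mu\big(e\notin S\mid S\cap[e-1]=\varnothing\big)
\]
by sampling. Each factor is at least $1/(1+\theta)$, so polynomially many samples suffice.
\end{proof}

\section{Approximate Counting}

We now treat large $\theta$. The algorithm is given an oracle for $w$ and a number $\Theta\ge\max\{\theta,2\}$. We assume $n\ge2$, and we count oracle calls and operations on real numbers, including $\exp$ and $\log$.

Consider the binary tree whose nodes $\sigma$ at depth $j$ specify $S\cap[j]$. Let $Z_\sigma(t)$ be the sum of $w(S)t^{|S|}$ over all $S$ consistent with $\sigma$. If $F$ is the set specified by $\sigma$, then Corollary \ref{cor:pin} shows that $Z_\sigma\ne0$ iff $w(F)>0$. We discard all other nodes. For those that remain,
\begin{equation}\label{eq:factor}
Z_\sigma(t)=w(F)\,t^{|F|}\prod_i(1+\theta_{\sigma,i}\,t)
\end{equation}
with $0<\theta_{\sigma,i}\le\theta$, and the total degree is at most $n$.

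\subsection{Extrapolation and Importance Sampling}

We need two lemmas. The first increases $t$ by a constant factor at a polynomial cost in precision. Extrapolation in a zero-free region goes back to Barvinok, and Yin and Zhang \cite{YZ} recently applied it to approximate values for deterministic counting.

\begin{lemma}\label{lem:extrap}
There are $\ell=O(\log n)$ and $\eta=n^{-O(1)}$ with the following property. From estimates of $\log Z_\sigma$ with error at most $\eta$ at the points $te^{-1/2-j/(2\ell)}$, $0\le j\le\ell$, one can compute $\log Z_\sigma(t)$ with error at most $1/n$.
\end{lemma}
\begin{proof}
Let $L(u):=\log Z_\sigma(e^u)$. If $|\im u|\le\pi/2$, then $e^u$ has nonnegative real part, so \eqref{eq:factor} gives $|L'(u)|\le n$. By Cauchy's estimate, $|L^{(\ell+1)}|\le\ell!\,n(2/\pi)^\ell$ on the real line.

Interpolate $L$ at the points $u_j:=\log t-\frac12-\frac j{2\ell}$. These are all within distance $1$ of $\log t$, so the interpolation error at $\log t$ is at most $n(2/\pi)^\ell$. The $j$th Lagrange coefficient has modulus at most $(2\ell)^\ell/(j!(\ell-j)!)$, and these bounds sum to at most $(4e)^\ell$. Choose the least $\ell$ with $n(2/\pi)^\ell\le1/(2n)$, and set $\eta:=(2n)^{-1}(4e)^{-\ell}$.
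\end{proof}

A single extrapolation over a long range would compound this loss of precision. The second lemma recovers the precision after each step. That crude counts can be improved by sampling is an idea of \cite{JVV} and \cite{SJ}.

\begin{lemma}\label{lem:boost}
Suppose that each node $\tau$ carries a number $\tilde Z_\tau$ with $|\log\tilde Z_\tau-\log Z_\tau(t)|\le1/n$. Descend from $\sigma$ to a leaf $S$, choosing each child with probability proportional to $\tilde Z$. Let $P$ be the probability of the path taken, and let $Y:=w(S)t^{|S|}/P$. Then $\E Y=Z_\sigma(t)$ and $e^{-2}\le Y/Z_\sigma(t)\le e^2$.
\end{lemma}
\begin{proof}
Every leaf below $\sigma$ has positive probability, which gives the expectation. Each of the at most $n$ steps $\tau\to\tau'$ has probability within a factor $e^{2/n}$ of $Z_{\tau'}(t)/Z_\tau(t)$. The product of these ratios is $w(S)t^{|S|}/Z_\sigma(t)$.
\end{proof}

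\subsection{The Algorithm}

\begin{theorem}\label{thm:alg}
Let $p$ be same-phase stable, and let $0<\epsilon<1$. In randomized time $n^{O(\log\Theta)}\,\mathrm{poly}(1/\epsilon)$, one can approximate $p(\one)$ within a factor $1\pm\epsilon$ with probability at least $3/4$, and one can sample from $\mu$ within total variation distance $\epsilon$.
\end{theorem}
\begin{proof}
Take $\ell$ and $\eta$ from Lemma \ref{lem:extrap}, and set
\[
M:=\lceil40e^4\eta^{-2}\rceil,\qquad N:=2n(\ell+1)M,\qquad\delta:=1/(10N).
\]
We construct procedures $\mathcal A_0,\mathcal A_1,\ldots$. Given any node $\sigma$ and any $0<t\le e^{j/2}/\Theta$, the procedure $\mathcal A_j$ returns $\log Z_\sigma(t)$ with error at most $\eta$, except with probability $\delta$. For $j=0$, the rescaled pinning has parameter at most $1$, so Corollary \ref{cor:glauber} provides $\mathcal A_0$ in time $n^{O(1)}$.

For $j\ge1$, perform $M$ independent descents as in Lemma \ref{lem:boost}, and take the logarithm of the average of the values $Y$. Whenever a number $\tilde Z_\tau$ is needed, compute it by Lemma \ref{lem:extrap} from $\ell+1$ fresh calls to $\mathcal A_{j-1}$. This uses at most $N$ calls.

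To analyze this, compare it with an idealized run in which every inaccurate answer of $\mathcal A_{j-1}$ is replaced by the exact value. The two runs differ with probability at most $N\delta=1/10$. In the idealized run, we may imagine that each descent draws its numbers $\tilde Z_\tau$ for all nodes in advance. By Lemma \ref{lem:boost}, the values $Y/Z_\sigma(t)$ are then independent, with mean $1$ and variance at most $e^4$. By Chebyshev's inequality, their average is within $\eta/2$ of $1$ with probability at least $9/10$. So the actual run has error at most $\eta$ with probability at least $4/5$. We let $\mathcal A_j$ return the median of $O(\log(1/\delta))$ such runs.

Thus $\mathcal A_j$ costs $n^{O(1)}$ times as much as $\mathcal A_{j-1}$, with an exponent independent of $j$. For $j=\lceil2\log\Theta\rceil$ we can take $t=1$, and the cost is $n^{O(\log\Theta)}$. Taking medians once more, we get estimates $\tilde Z_\tau$ at $t=1$ with any desired failure probability.

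To approximate $p(\one)$, average $O(\epsilon^{-2})$ descents from the root $o$. To sample, perform one descent and accept its leaf with probability $Y/(e^3\tilde Z_o)$. In the idealized run this number lies in $[e^{-6},1]$, and an accepted leaf has law exactly $\mu$. So $O(\log(2/\epsilon))$ attempts suffice.
\end{proof}

\begin{corollary}
If the singleton weights $w(\{e\})$ are bounded by a polynomial in $n$, then any same-phase stable polynomial can be approximated and sampled in time $n^{O(\log n)}\,\mathrm{poly}(1/\epsilon)$. In particular, this applies to the polynomials of Proposition \ref{prop:example}.
\end{corollary}

\section{Failure of Polynomial Mixing}

For matchings and for claw-free graphs, local chains mix in time polynomial in $n$ and $\theta$. One might expect that a better proof of Theorem \ref{thm:poincare} would give this in general. The goal of this section is to show otherwise.

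\begin{theorem}\label{thm:slow}
There is a constant $c>0$ such that, for infinitely many $n$, there is a same-phase stable polynomial in $n$ variables with $\theta\le n$ and the following property. Every Markov chain which is reversible with respect to $\mu$ and changes at most $\log n$ elements per step has relaxation time at least $n^{c\log n/\log\log n}$.
\end{theorem}

The ground set will consist of two blocks $A$ and $B$ of size $k$. A set of size $k-i$ will be allowed only if its number of elements in $B$ has ``depth'' at most $i$. The allowed values have long gaps, which create the bottleneck. However, they are placed at geometrically increasing distances from each other, and this is enough to keep the homogeneous parts of the polynomial nearly log-concave in every direction.

\subsection{The Depth Function}

Fix a large integer $m$, and set $k:=4^m$ and $u:=1/(8m)$. Let $D_0:=\{0,k\}$. A \emph{gap} of $D_i$ is the open interval between two consecutive points. We obtain $D_{i+1}$ from $D_i$ by adding, in each gap $(x,y)$, all points $x+2^j$ and $y-2^j$ with $j\geq0$ which lie in that gap.

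A gap of length $2^s\ge2$ splits into $2s\le4m$ gaps whose lengths are again powers of two. For $s\ge2$, the longest of these has length $2^{s-2}$. So $D_m=\{0,1,\ldots,k\}$. The \emph{depth} $d(b)$ is the least $i$ with $b\in D_i$.

\begin{lemma}\label{lem:depth}
The depth has the following properties.
\begin{enumerate}[(i)]
\item $|d(b+1)-d(b)|\le1$.
\item If $x\ne y$, there is an integer $x'$ between $x$ and $y$ with $|x'-x|<|y-x|/2$ and $d(x')\le d(y)+1$.
\item If $\varphi\ge0$ is unimodal on $\{0,\ldots,k\}$ and $i\le m$, then
\[
\sum_{b\in D_i}u^{d(b)}\varphi(b)\le32m^2\max_{b\in D_i}u^{d(b)}\varphi(b).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
$(i)$ The neighbors of a point of $D_i$ lie in $D_{i+1}$.

$(ii)$ Let $v$ be the point of $D_{d(y)}$ between $x$ and $y$ (inclusive) which is closest to $x$. If $v=x$, take $x'=x$. Otherwise $x$ lies in a gap with endpoint $v$. Choose $j$ with $2^j\le|v-x|<2^{j+1}$, and let $x'$ be the point at distance $2^j$ from $v$ in the direction of $x$.

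$(iii)$ Let $\varphi$ attain its maximum at $b^*$, and let $y_j$ be the least point of $D_j$ with $y_j\ge b^*$. Assign each $b\in D_i$ with $b\ge b^*$ to the least $j$ such that $y_j\le b$. Then $j\le d(b)\le i$ and $\varphi(b)\le\varphi(y_j)$. The points assigned to an index $j\ge1$ lie in a single gap of $D_{j-1}$, so at most $(4m)^{h+1}$ of them have depth $j+h$. The same count holds for $j=0$. Their total contribution is therefore at most
\[
\varphi(y_j)\sum_{h\ge0}u^{j+h}(4m)^{h+1}=8m\,u^j\varphi(y_j)\le8m\,u^{d(y_j)}\varphi(y_j).
\]
There are at most $m+1$ indices $j$, and the points $b\le b^*$ are treated symmetrically.
\end{proof}

\subsection{The Polynomial}

Let $e_j$ denote the elementary symmetric polynomials, and let $z=(z_A,z_B)$ consist of $2k$ variables. Define
\[
E_i:=e_{k-i}(z),\qquad\varphi_i(b):=e_{k-i-b}(z_A)\,e_b(z_B),\qquad g_i:=\sum_{b\in D_i}u^{d(b)}\varphi_i(b)\quad(0\le i\le m).
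\]
Notice that $E_i=\sum_b\varphi_i(b)$. So for positive $z$, we have $0<g_i\le E_i$ and $g_m\ge u^mE_m$. We also set $K:=2^{20}m^6$.

\begin{lemma}\label{lem:concave}
For positive $z$ and $1\le i\le m-1$, we have $g_i^2\ge(9/K)\,g_{i-1}g_{i+1}$.
\end{lemma}
\begin{proof}
The sequences $e_a(z_A)$ and $e_b(z_B)$ are log-concave, so each $\varphi_i$ is unimodal. Let $M_i$ be the largest term of $g_i$. Lemma \ref{lem:depth}$(iii)$ gives $M_i\le g_i\le32m^2M_i$. Since $u^2(32m^2)^{-2}\ge9/K$, it suffices to show that $M_i^2\ge u^2M_{i-1}M_{i+1}$.

Let $b$ and $b'$ attain $M_{i+1}$ and $M_{i-1}$, respectively. In particular, $d(b')\le i-1$. Put $(x,y):=(b+1,b'-1)$ if $b'>b$, and $(x,y):=(b,b')$ otherwise. Suppose $X$ is a random integer between $x$ and $y$ with mean $(x+y)/2=(b+b')/2$. Then $X$ lies between $b$ and $b'$, and $k-i-X$ lies between $k-i-1-b$ and $k-i+1-b'$. In both cases the mean is the midpoint. So log-concavity, applied to each block separately, gives
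\[
\E\log\varphi_i(X)\ge\tfrac12\log\varphi_{i+1}(b)+\tfrac12\log\varphi_{i-1}(b').
\]
We claim that $X$ can be chosen so that $d(X)\le i$ always, and $\E\,d(X)\le\frac12(d(b)+d(b'))+1$. Averaging the inequality $\log M_i\ge d(X)\log u+\log\varphi_i(X)$ will then finish the proof.

If $d(b)\le d(b')$, take $X$ uniform on $\{x,y\}$ and use Lemma \ref{lem:depth}$(i)$. Otherwise, it is enough to arrange that $d(X)\le d(b')+1$ always. The point $y$ satisfies this bound. We need a second such point $x'$ between $x$ and $(x+y)/2$. If $x=b'$, take $x'=x$. If not, apply Lemma \ref{lem:depth}$(ii)$ to $x$ and $b'$. The resulting point has $2|x'-x|\le|b'-x|-1\le|y-x|$, as required. Finally, let $X$ be supported on $\{x',y\}$ with the correct mean.
\end{proof}

We now choose the weights of the homogeneous parts. Let $q:=u^{2m}/(9k)$, and define $c_0,\ldots,c_k$ by
\[
c_{m+i}:=\frac{(k+m+i)!}{(k+m)!\,(2i)!}\quad(0\le i\le k-m),\qquad\qquad c_{i-1}:=qK^{i-m}c_i\quad(1\le i\le m).
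\]
So $c_m=1$, and $1/(4k)\le c_{i+1}/c_i\le k$ for $i\ge m$. Our polynomial is
\[
\tilde p(z):=\sum_{i=0}^mc_i\,g_i(z)+\sum_{i=m+1}^kc_i\,E_i(z).
\]
For the first sum we will use rapid decay of coefficients, as in Hutchinson's criterion \cite{Hut}. Doing this in all $k$ degrees would make $\theta$ exponentially large. For the second sum we instead use the following classical fact.

\begin{proposition}[\cite{PS}]\label{prop:ps}
Let $\gamma_i\ge0$, and suppose that $\sum_i\gamma_ix^i/i!$ is an entire function of order less than $1$ whose zeros are all real and nonpositive. If $\sum_iG_is^i$ is a real-rooted polynomial, then so is $\sum_i\gamma_iG_is^i$.
\end{proposition}

\begin{proposition}\label{prop:sps}
For every $z\in\R_+^{2k}$, the polynomial $t\mapsto\tilde p(tz)$ is real-rooted.
\end{proposition}
\begin{proof}
By continuity we may assume that $z$ is positive. Write
\[
Q(s):=s^k\tilde p(z/s)=\sum_{i=0}^ka_is^i=\sum_{i=0}^ma_is^i+s^mF(s),\qquad F(s):=\sum_{i=1}^{k-m}c_{m+i}E_{m+i}s^i.
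\]
We will find $k+1$ real points at which $Q$ alternates in sign.

We first study $F$. The polynomial
\[
\frac1{(k+m)!}\Big(\frac d{ds}\Big)^{k+m}\prod_e(s+z_e)=\sum_{i=0}^{k-m}\binom{k+m+i}iE_{m+i}s^i
\]
is real-rooted. For $0\le\gamma\le2$, the function $\gamma-1+\cosh\sqrt x$ has order $1/2$ and only nonpositive zeros. So Proposition \ref{prop:ps} applies with $\gamma_0=\gamma$ and $\gamma_i=i!/(2i)!$ for $i\ge1$. It shows that $F+v$ is real-rooted for every constant $v\in[0,2E_m]$.

Let $\sigma_1\ge\cdots\ge\sigma_{k-m-1}$ be the roots of $F'$, which are negative. They interlace the roots of each $F+v$, and so $(-1)^j(F(\sigma_j)+v)\ge0$ for all such $v$. Consequently,
\begin{equation}\label{eq:alt}
(-1)^j\big(F(\sigma_j)+v\big)>0\qquad\text{for all }0<v<2E_m.
\end{equation}
In particular the $\sigma_j$ are distinct. Choose a further point $\sigma_{k-m}$, so negative that \eqref{eq:alt} holds for it too.

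Next, let $\rho_i:=a_{i-1}/a_i$. We claim that $\rho_{i+1}\ge9\rho_i$ for $1\le i\le m$. For $i<m$, this follows from Lemma \ref{lem:concave} and $c_i^2=Kc_{i-1}c_{i+1}$. For $i=m$, we have
\[
a_m^2\ge u^{2m}E_m^2\ge9\cdot qE_{m-1}\cdot kE_{m+1}\ge9a_{m-1}a_{m+1}.
\]
Since $0<a_m\le E_m$, the polynomial $F+a_m$ is real-rooted, and therefore $\rho_{m+1}\le\rho_{m+2}\le\cdots$ as well.

At $s=-3\rho_i$ with $1\le i\le m$, the terms of $Q$ thus decrease by a factor of at least $3$ at each step away from $a_is^i$, in both directions. So $Q(-3\rho_i)$ has sign $(-1)^i$. The same bounds give $|F(s)|\le a_m/2$ for $|s|\le3\rho_m$. As $F(\sigma_1)\le-2E_m$, we conclude that $\sigma_1<-3\rho_m$.

For each $j$, it follows that $v_j:=\sum_{i\le m}a_i\sigma_j^{i-m}$ lies between $a_m/2$ and $3a_m/2$, and hence in $(0,2E_m)$. By \eqref{eq:alt}, the value $Q(\sigma_j)=\sigma_j^m(F(\sigma_j)+v_j)$ has sign $(-1)^{m+j}$. So $Q$ alternates in sign along
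\[
0>-3\rho_1>\cdots>-3\rho_m>\sigma_1>\cdots>\sigma_{k-m}. \qedhere
\]
\end{proof}

\subsection{The Bottleneck}

\begin{proof}[Proof of Theorem \ref{thm:slow}]
Let $\Lambda:=K^m/q$. Then $\log\Lambda$ is of order $m\log m$, and $c_{i+1}/c_i\le\Lambda$ for all $i$. Define $p(z):=\tilde p(\Lambda^2z)/c_k$. This is same-phase stable by Proposition \ref{prop:sps}, and
\[
\theta\le\sum_ew(\{e\})=2k\Lambda^2c_{k-1}/c_k\le8k^2\Lambda^2\le\Lambda^4.
\]
Put $W:=c_2\Lambda^{2(k-2)}/c_k$. Every set of size $k-i$ with $i\ge2$ has weight at most $W\Lambda^{-(i-2)}$.

The points $b_0:=k/2+2^m$ and $b_1:=k/2+2^{m+1}$ are consecutive in $D_2$. Let $r:=\lfloor m/4\rfloor$. Then $D_{r+2}$ has a gap of length $2^{m-2r}\ge2^{m/2}$ between $b_0$ and $b_1$. Let $J$ be the set of integers in this gap. A set $S$ of positive weight with $|S\cap B|\in J$ has size at most $k-r-3$. Since there are only $4^k$ sets,
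\[
\sum_{|S\cap B|\in J}w(S)\le4^k\,W\Lambda^{-(r+1)}.
\]
On the other hand, let $b\in\{b_0,b_1\}$, and note that $|b-k/2|\le2\sqrt k$. For an absolute constant $c'>0$, the sets of size $k-2$ with $|S\cap B|=b$ have total weight at least
\[
Wu^2\binom kb\binom k{k-2-b}\ge c'\,Wu^2\,4^k/k.
\]
Let $\Omega$ be the event that $|S\cap B|>\max J$. For large $m$, these two estimates give
\begin{equation}\label{eq:bottleneck}
\mu(\Omega)\,\mu(\Omega^c)\ge\Lambda^r\,\mu(|S\cap B|\in J).
\end{equation}

Finally, multiply $p$ by factors $1+z_e$ in new variables until there are $n:=\lceil\Lambda^4\rceil$ variables in total. This preserves same-phase stability and \eqref{eq:bottleneck}, and now $\theta\le n$. For large $m$ we have $|J|\ge\log n$. So any step which leaves $\Omega$ and changes at most $\log n$ elements must land in a set with $|S\cap B|\in J$. The Dirichlet form of the indicator of $\Omega$ is then at most $\mu(|S\cap B|\in J)$, while its variance is $\mu(\Omega)\mu(\Omega^c)$. The relaxation time is therefore at least $\Lambda^r\ge n^{r/5}$. Since $\log n$ is of order $m\log m$, the number $r$ is of order $\log n/\log\log n$.
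\end{proof}

\section{Other Remarks}

Our results leave two gaps. First, Theorem \ref{thm:slow} concerns local chains only, and we do not know whether some other algorithm runs in time polynomial in $n$ and $\theta$ for the whole class. Second, our upper bound on the relaxation time is exponential in $\sqrt\theta$, while our lower bound is quasi-polynomial in $\theta$. We have not been able to prove a quasi-polynomial upper bound for the Glauber dynamics itself. For matchings and claw-free graphs, the polynomial-time algorithms cited in the introduction remain faster than Theorem \ref{thm:alg}.

The hyperbolic polynomial of Section 2 also gives information which does not involve $\theta$. The following bound applies, for instance, to claw-free graphs of any degree.

\begin{proposition}
If $p$ is same-phase stable, then for every $b\in\R^n$,
\[
\Var_\mu\Big(\sum_{e\in S}b_e\Big)\le\frac12\sum_e\big(w(\{e\})+\mu(e\in S)\big)\,b_e^2.
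\]
\end{proposition}
\begin{proof}
By the Helton-Vinnikov theorem \cite{HV}, \cite{LPR}, there are real symmetric matrices $Y$ and $B$ with $h(x,r\one+sb)=\det(xI+rY+sB)$. Comparing coefficients at $r=0$ gives $\tr B^2=2\sum_ew(\{e\})b_e^2$. Let $\phi(s):=\log p((\one+sb)^2)=\log|\det(iI+Y+sB)|$. Since $\|(iI+Y)^{-1}\|\le1$, we have
\[
\phi''(0)=-\mathrm{Re}\,\tr\big(((iI+Y)^{-1}B)^2\big)\le\tr B^2.
\]
Differentiating $p$ directly gives $\phi''(0)=4\Var_\mu(\sum_{e\in S}b_e)-2\sum_e\mu(e\in S)b_e^2$.
\end{proof}

\begin{thebibliography}{CFYZ21}
\small
\bibitem[AASV21]{AASV} Y.~Alimohammadi, N.~Anari, K.~Shiragur, and T.-D.~Vuong, \emph{Fractionally log-concave and sector-stable polynomials: counting planar matchings and more}, STOC 2021.
\bibitem[Ami19]{Am} N.~Amini, \emph{Spectrahedrality of hyperbolicity cones of multivariate matching polynomials}, J. Algebraic Combin. 50 (2019); arXiv:1611.06104.
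\bibitem[AOR16]{AOR} N.~Anari, S.~Oveis Gharan, and A.~Rezaei, \emph{Monte Carlo Markov chain algorithms for sampling strongly Rayleigh distributions and determinantal point processes}, COLT 2016.
\bibitem[Bar19]{Bar} A.~Barvinok, \emph{Approximating real-rooted and stable polynomials, with combinatorial applications}, Online J. Anal. Comb. 14 (2019).
\bibitem[BB09]{BB} J.~Borcea and P.~Br\"and\'en, \emph{The Lee-Yang and P\'olya-Schur programs. I}, Invent. Math. 177 (2009).
\bibitem[BBL09]{BBL} J.~Borcea, P.~Br\"and\'en, and T.~Liggett, \emph{Negative dependence and the geometry of polynomials}, J. Amer. Math. Soc. 22 (2009).
\bibitem[CE22]{CE} Y.~Chen and R.~Eldan, \emph{Localization schemes: a framework for proving mixing bounds for Markov chains}, FOCS 2022.
\bibitem[CFYZ21]{CFYZ} X.~Chen, W.~Feng, Y.~Yin, and X.~Zhang, \emph{Rapid mixing of Glauber dynamics via spectral independence for all degrees}, FOCS 2021.
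\bibitem[CG24]{CG} Z.~Chen and Y.~Gu, \emph{Fast sampling of $b$-matchings and $b$-edge covers}, SODA 2024.
\bibitem[CLV21]{CLV} Z.~Chen, K.~Liu, and E.~Vigoda, \emph{Spectral independence via stability and applications to Holant-type problems}, FOCS 2021.
\bibitem[CS07]{CS} M.~Chudnovsky and P.~Seymour, \emph{The roots of the independence polynomial of a clawfree graph}, J. Combin. Theory Ser. B 97 (2007).
\bibitem[DJMV21]{DJMV} M.~Dyer, M.~Jerrum, H.~M\"uller, and K.~Vu\v{s}kovi\'c, \emph{Counting weighted independent sets beyond the permanent}, SIAM J. Discrete Math. 35 (2021).
\bibitem[Eng07]{Eng} A.~Engstr\"om, \emph{Inequalities on well-distributed point sets on circles}, J. Inequal. Pure Appl. Math. 8 (2007).
\bibitem[G\aa r59]{Gar} L.~G\aa rding, \emph{An inequality for hyperbolic polynomials}, J. Math. Mech. 8 (1959).
\bibitem[HL72]{HL} O.~Heilmann and E.~Lieb, \emph{Theory of monomer-dimer systems}, Comm. Math. Phys. 25 (1972).
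\bibitem[HV07]{HV} J.~W.~Helton and V.~Vinnikov, \emph{Linear matrix inequality representation of sets}, Comm. Pure Appl. Math. 60 (2007).
\bibitem[Hut23]{Hut} J.~I.~Hutchinson, \emph{On a remarkable class of entire functions}, Trans. Amer. Math. Soc. 25 (1923).
\bibitem[JP25]{JP} M.~Jerrum and V.~Patel, \emph{Zero-free regions for the independence polynomial on restricted graph classes}, arXiv:2510.01466.
\bibitem[JS89]{JS} M.~Jerrum and A.~Sinclair, \emph{Approximating the permanent}, SIAM J. Comput. 18 (1989).
\bibitem[JVV86]{JVV} M.~Jerrum, L.~Valiant, and V.~Vazirani, \emph{Random generation of combinatorial structures from a uniform distribution}, Theoret. Comput. Sci. 43 (1986).
\bibitem[LPR05]{LPR} A.~Lewis, P.~Parrilo, and M.~Ramana, \emph{The Lax conjecture is true}, Proc. Amer. Math. Soc. 133 (2005).
\bibitem[LR19]{LR} J.~Leake and N.~Ryder, \emph{Generalizations of the matching polynomial to the multivariate independence polynomial}, Algebr. Comb. 2 (2019); arXiv:1610.00805.
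\bibitem[Mat08]{Mat} J.~Matthews, \emph{Markov chains for sampling matchings}, Ph.D. thesis, University of Edinburgh, 2008.
\bibitem[PS14]{PS} G.~P\'olya and I.~Schur, \emph{\"Uber zwei Arten von Faktorenfolgen in der Theorie der algebraischen Gleichungen}, J. Reine Angew. Math. 144 (1914).
\bibitem[She85]{She} J.~Shearer, \emph{On a problem of Spencer}, Combinatorica 5 (1985).
\bibitem[SJ89]{SJ} A.~Sinclair and M.~Jerrum, \emph{Approximate counting, uniform generation and rapidly mixing Markov chains}, Inform. and Comput. 82 (1989).
\bibitem[YZ26]{YZ} Y.~Yin and X.~Zhang, \emph{Deterministic approximate counting beyond bounded degree}, arXiv:2611.41741.
\end{thebibliography}

\end{document}
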